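\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{geometry}
\title{Vertex-Minimal Paper Tori by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mbox{\boldmath{$R$}}}
\def\Z{\mbox{\boldmath{$Z$}}}

\begin{document}

\maketitle

\begin{abstract}
R. E. Schwartz showed, with computer assistance, that the least possible
number of vertices in a paper torus is $8$. We give a short proof of both
halves of this result. Every step can be checked by hand.
\end{abstract}

\section{Introduction}

\subsection{Context and Main Results}

A {\it polyhedral torus\/} is the image of a triangulated torus under an
injective map to $\R^3$ that is affine on every triangle. The {\it cone
angle\/} at a vertex is the sum of the angles which the incident triangles
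make there. When all the cone angles equal $2\pi$ we have a {\it paper
torus\/}. Equivalently, a paper torus is a piecewise affine isometric
embedding of a flat torus $\R^2/\Lambda$.

Burago and Zalgaller [{\bf BZ\/}] built the first paper tori in 1960.
Euler's formula shows that any polyhedral torus has at least $7$ vertices,
and Cs\'asz\'ar [{\bf Cs\/}] gave a non-flat example with exactly $7$.
In 2025, Schwartz [{\bf S1\/}] found the minimum for paper tori by proving
the next two results. See also [{\bf S2\/}].

\begin{theorem}
\label{one}
No paper torus has $7$ vertices.
\end{theorem}

\begin{theorem}
\label{two}
Some paper torus has $8$ vertices.
\end{theorem}

The proof of Theorem \ref{one} in [{\bf S1\/}] rests on a computer search
through $15504$ edge patterns, or alternatively on the classification of
$7$-vertex polyhedral tori by Bokowski and Eggert [{\bf BE\/}].
The proof of Theorem \ref{two} there uses a numerical solution, a
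computer check of $96$ pairs of triangles, and an effective Inverse Function
Theorem.

Theorem \ref{two} has since been reproved by Doyle and Schwartz
[{\bf DS\/}], by Lander [{\bf L\/}], and by Doyle, Lander, Schwartz and
Trettel [{\bf DLST\/}]. These papers go much further, in that they control
the lattice $\Lambda$, and the last one realizes every lattice. They also
rely on sizeable exact computations. For instance, the embedding tests in
[{\bf DS\/}] and [{\bf DLST\/}] each need the signs of $70$ determinants,
and [{\bf L\/}] needs the rank of a matrix with $144$ entries.

Our purpose is to prove the two theorems without any such computation.
We use no result from the papers just mentioned.

\subsection{Seven Vertices}

For Theorem \ref{one} we keep the outline of [{\bf S1\/}]. Flatness forces
every vertex to be an extreme point of the convex hull, and then the torus
must agree with the hull boundary near some vertex. The second step is the
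one done by computer in [{\bf S1\/}], where it is called the Hull Lemma.
We get it from the following result, which we prove by counting.

\begin{lemma}[Two Face]
Let $\Omega$ be a $7$-vertex polyhedral torus whose vertices are all extreme
points of its convex hull $H$. Then the faces of $H$ are triangles, and all
but at most two of them are triangles of $\Omega$.
\end{lemma}

The proof slices off a corner of $H$, as does the proof of the Cycle Rule in
[{\bf S1\/}]. The statement resembles the fact that a smooth tight torus has
two top-cycles [{\bf CR\/}], but we do not need that theory.

\subsection{Eight Vertices}

We use the same triangulation $T$ of the torus as [{\bf S1\/}]. Its vertex set is
$\Z/8$ and its $16$ triangles are $(j,j+1,j+3)$ and $(j,j+2,j+3)$.
The neighbors of $j$, in cyclic order, are
\begin{equation}
\label{link}
j+1,\quad j+3,\quad j+2,\quad j-1,\quad j-3,\quad j-2.
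\end{equation}
A list of $8$ points in $\R^3$ determines a map $T \to \R^3$ which is affine
on each triangle. We call the list {\it embedded\/} if this map is injective.
Let $Q(v,w)$ be the list
\begin{equation}
\label{points}
\begin{aligned}
Q_0&=(1,\ 2+v,\ 1), &\qquad Q_7&=(-1,\ -2-v,\ 1),\\
Q_1&=(-2,\ -2,\ 0), & Q_6&=(2,\ 2,\ 0),\\
Q_2&=(-2-6w,\ 0,\ -2w), & Q_5&=(2+6w,\ 0,\ -2w),\\
Q_3&=(-2,\ 2,\ -w), & Q_4&=(2,\ -2,\ -w).
\end{aligned}
\end{equation}
Let $P(t,u,v,w)$ be the list $P_0,\ldots,P_7$ obtained from $Q(v,w)$ by
applying the linear map
\begin{equation}
\label{shear}
(x,y,z) \mapsto (x+uy,\ y,\ tz).
\end{equation}
Both lists are symmetric under the rotation $\rho(x,y,z)=(-x,-y,z)$, which
induces the automorphism $j \mapsto 7-j$ of $T$.

The proof of Theorem \ref{two} has three steps. First, five planes show that
$Q(v,w)$ is embedded when $v$ and $w$ are small and $w>0$. Second, for each
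small $t$ the Implicit Function Theorem gives small $u,v,w$ which make all the
cone angles of $P(t,u,v,w)$ equal to $2\pi$. The Jacobian is a triangular
$3 \times 3$ matrix that we read off from a square. Third, the triangle
inequality on the sphere shows that this solution has $w>0$.

The idea of starting from a collapsed torus and restoring flatness by the
Implicit Function Theorem comes from [{\bf DS\/}]. The idea of starting in the
plane, rescaling the heights, and correcting horizontally is developed in
[{\bf L\/}] and [{\bf DLST\/}]. Our starting point $P(0,0,0,0)$ is, up to
scale, the folded square of [{\bf DS\/}] with vertices $0$ and $7$ slid along
their sides. What we add is the particular family above, together with the
arguments that make its three steps short.

\section{Proof of Theorem \ref{one}}

The {\it link\/} of a vertex $P$ is the closed curve on the unit sphere formed
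by the directions pointing from $P$ into the incident triangles. Its length is
the cone angle at $P$. Here and in \S\ref{sign} we use the fact that a path on the
unit sphere is at least as long as the angle between its endpoints, with equality
only for an arc of a great circle.

\subsection{Convex Position}

Let $\Omega$ be a $7$-vertex polyhedral torus and let $H$ be its convex hull.
By Euler's formula, $\Omega$ has $14$ triangles and $21$ edges. Since
$21=\binom{7}{2}$, every two vertices are joined by an edge. So, the link of
each vertex passes through the directions of all the others.

\begin{lemma}
\label{extreme}
If $\Omega$ is a paper torus then each vertex of $\Omega$ is an extreme point
of $H$.
\end{lemma}

\startproof
Suppose that the vertex $P$ is not extreme. By Carath\'eodory's Theorem, $P$
lies in the relative interior of a segment, triangle, or tetrahedron spanned by
other vertices. A segment is impossible, because it would be an edge of $\Omega$.

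Suppose we have a triangle $ABC$. Then
$\angle APB+\angle BPC+\angle CPA=2\pi$. The link of $P$ also has length
$2\pi$, so it is the great circle through the directions of $A,B,C$. This puts
all of $\Omega$ in a plane, which is absurd.

Suppose we have a tetrahedron $ABCD$, labeled in the order in which the link
visits its vertices. Then $P$ lies on a segment $MN$, with $M$ interior to $AB$
and $N$ interior to $CD$. The length of the link is at least
$\angle APB+\angle BPC+\angle CPD+\angle DPA$, and this equals
$$(\angle MPB+\angle BPC+\angle CPN)+(\angle NPD+\angle DPA+\angle APM).$$
Each bracket is the length of a spherical path between antipodal points, and so
is at least $\pi$. The first exceeds $\pi$, because $M,B,C$ span the plane $ABC$
and this plane misses $P$. Hence the cone angle at $P$ exceeds $2\pi$, a
contradiction.
\endproof

\subsection{The Proof Modulo the Two Face Lemma}

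Suppose that $\Omega$ is a $7$-vertex paper torus. By Lemma \ref{extreme}, the
Two Face Lemma applies. Two triangles have at most $6$ vertices between them, so
there is a vertex $P$ at which every face of $H$ is a triangle of $\Omega$. The link
of $P$ in $\partial H$ is then contained in the link of $P$ in $\Omega$. Both are
simple closed curves, so they coincide. But the face angles at a vertex of a convex
polyhedron sum to less than $2\pi$. This contradiction proves Theorem \ref{one}.

\subsection{Proof of the Two Face Lemma}

No four vertices are coplanar. Being extreme points, they would form a convex
quadrilateral, and its diagonals would be crossing edges of $\Omega$. Hence the
faces of $H$ are triangles, and by Euler's formula $H$ has $10$ faces and $15$
edges. These are $15$ of the $21$ edges of $\Omega$. Call the other $6$ edges
{\it internal\/}.

\begin{lemma}
\label{ear}
Let $PAB$ be a triangle of $\Omega$. If $PA$ and $PB$ are edges of $H$ then $PAB$
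is a face of $H$.
\end{lemma}

\startproof
Take a plane that strictly separates $P$ from the other vertices. It meets $H$ in a
solid convex polygon $C$, whose corners and sides come from the edges and faces of
$H$ at $P$. It meets $\Omega$ in a simple closed polygon $\gamma \subset C$, which
passes through every corner of $C$. The triangle $PAB$ contributes a side $s$ of
$\gamma$ that joins two corners of $C$.

If $s$ were a diagonal of $C$, there would be a corner in each of the two components
of $C-s$. The connected set $\gamma-s \subset C-s$ could not contain both. So $s$
is a side of $C$, and $PAB$ is a face of $H$.
\endproof

By Lemma \ref{ear}, a triangle of $\Omega$ which is not a face of $H$ has at least
$2$ internal edges. Each of the $6$ internal edges lies in exactly $2$ triangles of $\Omega$, so
there are at most $6$ such triangles. Therefore at least $14-6=8$ of the $10$ faces
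of $H$ are triangles of $\Omega$. This proves the Two Face Lemma.

\section{Proof of Theorem \ref{two}}

\subsection{Five Planes}

\begin{lemma}[Embedding]
There is some $\delta>0$ such that $Q(v,w)$ is embedded whenever $|v|<\delta$ and
$0<w<\delta$.
\end{lemma}

\startproof
We write $j$ for $Q_j$. Each triangle of $T$ is a face of one of the eight
tetrahedra
$$7012,\quad 0123,\quad 1234,\quad 2345,\quad 3456,\quad 4567,\quad 5670,\quad 6701.$$
So it suffices to show that these tetrahedra are nondegenerate and that any two
meet exactly in the convex hull of their common vertices. Define
$$
\begin{aligned}
f_1&=3z-x-2,\\
f_2&=4z-x-2+w(y+2),\\
f_3&=y-(2+v)x+(2+2v)(z-1),\\
f_4&=(2+6w)(z+w)-w(x+y),\\
f_5&=z.
\end{aligned}
$$
Substituting the points from Equation \ref{points} gives the table below. The
zeros are exact. Every other entry is correct up to a factor that tends to $1$ as
$(v,w) \to (0,0)$, so it has the correct sign when $\delta$ is small.
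$$
\begin{array}{c|rrrrrrrr}
 & Q_0 & Q_1 & Q_2 & Q_3 & Q_4 & Q_5 & Q_6 & Q_7\\ \hline
f_1 & 0 & 0 & 0 & -3w & -4 & -4 & -4 & 2\\
f_2 & 1 & 0 & 0 & 0 & -4 & -4 & -4 & 3\\
f_3 & 0 & 0 & 2 & 4 & -8 & -6 & -4 & 0\\
f_4 & 2 & 6w & 0 & 0 & 0 & -4w & -2w & 2\\
f_5 & 1 & 0 & -2w & -w & -w & -2w & 0 & 1
\end{array}
$$
The zeros in the five rows span the triangles $012$, $123$, $701$, $234$ and the
segment $16$. These are nondegenerate, as one sees by projecting to the $XY$-plane.
The first four rows now show that $7012$, $0123$, $1234$, $6701$, $2345$ are
nondegenerate tetrahedra. The other three are images of these under $\rho$.

Say that $f_i$ {\it separates\/} one tetrahedron from another if $f_i \geq 0$ on the
first and $f_i \leq 0$ on the second. In this case the two can meet only in the plane
$f_i=0$. Each of them cuts this plane in a (possibly empty) face of the triangle or
segment spanned by the zeros in row $i$. Hence they meet exactly in the convex hull of
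their common vertices. From the table:
\begin{itemize}
\item $f_1$ separates $7012$ from $0123$.
\item $f_2$ separates $7012$, $0123$ from $1234$, $2345$, $3456$.
\item $f_3$ separates $7012$, $0123$ from $4567$, $5670$, $6701$.
\item $f_4$ separates $1234$ from $2345$, $3456$.
\item $f_5$ separates $6701$ from $1234$, $2345$, $3456$.
\end{itemize}
The first three items cover all pairs involving $7012$ or $0123$. Applying $\rho$
covers all pairs involving $5670$ or $4567$. The last two items cover five of the six
remaining pairs. The sixth is $(3456,2345)$, which is the image of $(1234,2345)$
under $\rho$.
\endproof

\subsection{The Proof Modulo a Sign}

When $t=u=v=w=0$, the points $P_j$ lie on the boundary of the square $[-2,2]^2$ in
the $XY$-plane, as in Figure 3.1.

\begin{center}
\begin{picture}(140,140)(-10,-10)
\put(10,10){\line(1,0){100}}
\put(10,110){\line(1,0){100}}
\put(10,10){\line(0,1){100}}
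\put(110,10){\line(0,1){100}}
\put(10,10){\circle*{4}}   \put(-2,-3){$1$}
\put(35,10){\circle*{4}}   \put(32,-4){$7$}
\put(110,10){\circle*{4}}  \put(115,-3){$4$}
\put(110,60){\circle*{4}}  \put(116,56){$5$}
\put(110,110){\circle*{4}} \put(115,114){$6$}
\put(85,110){\circle*{4}}  \put(82,116){$0$}
\put(10,110){\circle*{4}}  \put(-2,114){$3$}
\put(10,60){\circle*{4}}   \put(-2,56){$2$}
\end{picture}

{\bf Figure 3.1:\/} The points of $P(0,0,0,0)$
\end{center}

The only collinear triples are $123$, $306$, $654$, $471$, and none of these is a
triangle of $T$. So the cone angle $\theta_j$ at $P_j$ is a smooth function of
$(t,u,v,w)$ near the origin.

\begin{lemma}[Flatness]
There are smooth functions $u(t),v(t),w(t)$, defined for small $t$ and vanishing at
$t=0$, such that all cone angles of $P(t,u(t),v(t),w(t))$ equal $2\pi$.
\end{lemma}

\startproof
By symmetry $\theta_{7-j}=\theta_j$, and the angles of the $16$ triangles sum to
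$16\pi$. Hence it is enough to solve $\theta_3=\theta_0=\theta_2=2\pi$.

We first set $t=0$ and take $u,v,w$ small. The points now lie in the plane, and
$P_1,P_4,P_6,P_3$ are the corners of a parallelogram. The point $P_0$ lies on the side
$P_3P_6$ when $v=0$, and $P_2$ lies on the side $P_1P_3$ when $w=0$. We use Equation
\ref{link} and Figure 3.1 to cut each link into paths that turn in only one direction.

The link of $P_0$ consists of the paths $3,2,7,5,6$ and $6,1,3$. Each sweeps once
across the angle at $P_0$ between $P_3$ and $P_6$, measured on the side facing the
center. Therefore
$$\theta_0(0,u,0,w)=2\pi, \qquad
\theta_0(0,0,v,0)=2\pi-2\arctan(v/3)-2\arctan(v).$$

The link of $P_2$ consists of the paths $3,5,4,1$ and $1,7,0,3$. Each sweeps once
across the angle at $P_2$ between $P_1$ and $P_3$, measured in the same way. Therefore
$$\theta_2(0,u,v,0)=2\pi, \qquad \theta_2(0,0,0,w)=2\pi-4\arctan(3w).$$

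The link of $P_3$ consists of the paths $6,5,2$ and $2,0$ and $0,1$ and $1,4,6$. When
$v=w=0$, each sweeps once across the corner of the parallelogram at $P_3$. Therefore
$$\theta_3(0,u,0,0)=2\pi+4\arctan(u).$$

These formulas show that at the origin we have $\theta_3=\theta_0=\theta_2=2\pi$ and
\begin{equation}
\label{jacobian}
\frac{\partial(\theta_3,\theta_0,\theta_2)}{\partial(u,v,w)}=
\left[\begin{matrix} 4 & * & * \\ 0 & -8/3 & 0 \\ 0 & 0 & -12 \end{matrix}\right].
\end{equation}
This matrix is invertible whatever the starred entries are, so the Implicit Function
Theorem finishes the proof.
\endproof

One more fact is needed. We prove it in the next section.

\begin{lemma}[Sign]
We have $w(t)>0$ for all sufficiently small $t>0$.
\end{lemma}

Fix a small $t>0$. By the Sign Lemma and the Embedding Lemma, $Q(v(t),w(t))$ is
embedded. The linear map in Equation \ref{shear} is invertible, so
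$P(t,u(t),v(t),w(t))$ is embedded as well. By the Flatness Lemma, its cone angles all
equal $2\pi$. It is an $8$-vertex paper torus, and Theorem \ref{two} follows.

\subsection{Proof of the Sign Lemma}
\label{sign}

By Equation \ref{jacobian} we can choose a small cube, centered at the origin of
$(t,u,v,w)$-space, on which $\partial \theta_2/\partial w<0$. We work in this cube and
take $t>0$.

Suppose first that $w=0$. Then $P_2$ is the midpoint of $P_1P_3$. So the two paths
$3,5,4,1$ and $1,7,0,3$ making up the link of $P_2$ join antipodal points, and each has
length at least $\pi$. If the second had length exactly $\pi$ then $P_1,P_7,P_0,P_3$
would be coplanar, and hence so would $Q_1,Q_7,Q_0,Q_3$. But when $w=0$ the points
$Q_0,Q_1,Q_3$ span the plane $3z=x+2$, and this plane misses $Q_7$. We conclude that
$\theta_2>2\pi$ when $w=0$.

Since $\theta_2$ is decreasing in $w$, we get $\theta_2>2\pi$ whenever $w \leq 0$. For small $t>0$ the
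point $(t,u(t),v(t),w(t))$ lies in the cube and has $\theta_2=2\pi$. Hence $w(t)>0$.
This proves the Sign Lemma.

\section{Discussion}

Nothing in this section is needed for the proofs.

The torus $P(0,0,0,0)$ is folded onto the square in four layers. From top to bottom
they are
$$
\begin{array}{l}
712,\ 702,\ 023,\ 560,\ 570,\ 457;\\
013,\ 601,\ 671,\ 467;\\
134,\ 346;\\
124,\ 245,\ 235,\ 356.
\end{array}
$$
Raising $t$ lifts the edge $07$ to form the ridge of a tent. The middle two layers are
joined along the edge $13$, and the outer two along the path $1,2,3$. To separate these
two folds we have to push vertex $2$ outward, and this is the role of $w$. The Sign
Lemma says that flatness supplies the push. Its strict inequality comes from placing
vertex $0$ off center, so that the ridge is not parallel to the edge $13$.

In [{\bf L\/}] and [{\bf DLST\/}] the planar torus has a vertical lift that is already
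embedded. Our lift $Q(0,0)$ is not embedded. Giving up this property is what allows us
to start from a configuration as simple as the one in Figure 3.1.

Rings of tetrahedra on four consecutive vertices are a familiar feature of cyclic
$4$-polytopes. See [{\bf A\/}] for tori in that setting. Working with such a ring,
rather than with its boundary, is what reduces the embedding test to five planes.

\section{References}

\setlength{\parskip}{0.6\baselineskip}
\setlength{\parindent}{0pt}

[{\bf A\/}] A. Altshuler, {\it Polyhedral realization in $\R^3$ of triangulations of
the torus and $2$-manifolds in cyclic $4$-polytopes\/}, Discrete Math. 1 (1971)
pp 211--238

[{\bf BE\/}] J. Bokowski and A. Eggert, {\it All realizations of M\"obius' torus with
$7$ vertices\/}, Structural Topology 17 (1991) pp 59--78

[{\bf BZ\/}] Y. D. Burago and V. A. Zalgaller, {\it Polyhedral realizations of
developments\/} (in Russian), Vestnik Leningrad Univ. 15 (1960) pp 66--80

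[{\bf CR\/}] T. E. Cecil and P. J. Ryan, {\it On the number of top-cycles of a tight
surface in $3$-space\/}, J. London Math. Soc. (2) 30 (1984)

[{\bf Cs\/}] \'A. Cs\'asz\'ar, {\it A polyhedron without diagonals\/}, Acta Sci. Math.
(Szeged) 13 (1949) pp 140--142

[{\bf DLST\/}] P. G. Doyle, F. Lander, R. E. Schwartz, and S. Trettel, {\it A Universal
$8$-Vertex Origami Torus Triangulation\/}, arXiv 2611.21909 (2026)

[{\bf DS\/}] P. Doyle and R. E. Schwartz, {\it Collapsibility and Near Universality for
Vertex Minimal Paper Tori\/}, arXiv 2510.12623 (2025)

[{\bf L\/}] F. Lander, {\it The two most symmetric flat tori as eight-vertex paper
tori\/}, arXiv 2609.10703 (2026)

[{\bf S1\/}] R. E. Schwartz, {\it Vertex-Minimal Paper Tori\/}, arXiv 2507.14998 (2025)

[{\bf S2\/}] R. E. Schwartz, {\it The most efficient origami torus\/}, Proc. Natl. Acad.
Sci. USA

\end{document}
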